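\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assump*}{Assumption}
\numberwithin{equation}{section}

\title{Weighted ultrafast diffusion equations:\\ a short route from well-posedness to long-time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Iacobelli, Patacchini and Santambrogio on weighted ultrafast diffusion equations: existence and uniqueness of weak solutions, Harnack inequalities, and exponential convergence in $L^2$ and $BV$. The proof uses neither optimal transport nor Moser iteration. One differential inequality gives both the upper and the lower bound, and one monotonicity formula gives both uniqueness and the decay of the gradient. Convexity of the domain, semiconcavity of the logarithm of the weight and the additional negative moment of the initial datum turn out to be unnecessary, and the convergence is also uniform.
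\end{abstract}

\section*{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:f}
\pt_t f=-r\div\Bigl(f\,\nabla\Bigl(\frac{\rho}{f^{r+1}}\Bigr)\Bigr)\quad\text{on }(0,\infty)\times\Omega,
\end{equation}
where $r>0$ and $\rho$ is a given probability density. For constant $\rho$ it is a nonlinear diffusion equation with the negative exponent $-r$, a regime known as \emph{ultrafast diffusion}. The diffusivity blows up where $f$ vanishes and degenerates where $f$ is large. The singularity is strong enough to prevent the existence of finite-mass solutions in the whole space \cite{VazNonex}. We work with periodic or no-flux boundary conditions, under which mass is conserved.

The weight comes from the \emph{quantisation of probability measures}. The asymptotic cost of approximating $\rho$ by many points distributed with density $f$ is proportional to
\[
\F_\rho[f]:=\int_\Omega\frac{\rho}{f^r}\di x,
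\]
and \eqref{eq:f} is the gradient flow of $\F_\rho$ for the quadratic Wasserstein distance; see \cite{CGI,Iac}.

The general theory of \eqref{eq:f} is due to Iacobelli, Patacchini and Santambrogio \cite{IPS}. They construct solutions by the Jordan--Kinderlehrer--Otto (JKO) scheme, with the help of Caffarelli's regularity theory, the five-gradients inequality and the flow-interchange technique. They obtain uniqueness from an $L^1$ contraction, bounds from above and below from two successive Moser iterations, and convergence in $BV$ from a discrete $BV$ estimate. We know of no other proof of their results in full. For data lying between two multiples of the steady state, convergence in $L^2$ was studied in \cite{Iac,FI}, and Huang and Tong \cite{HT} gave a short proof by Poincar\'e's inequality; the papers \cite{FI,HT} rely on \cite{IPS} for well-posedness. For $r=1$, $d=3$ and constant $\rho$, Schimperna, Segatti and Zelik \cite{SSZ} had earlier proved two-sided bounds by Moser iteration, the lower one under a very weak assumption on the datum. For positive exponents, upper bounds can be obtained without iteration by combining the B\'enilan--Crandall inequality with Green function estimates; see \cite{BE,BII}.

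Here we reprove the three main theorems of \cite{IPS} from the Sobolev and Poincar\'e inequalities and the Aubin--Lions lemma. The central step is the proof of the two-sided bounds. We truncate a single convex function of the solution at a level that rises linearly in time. The motion of the level acts as a strong absorption, and the truncation vanishes in finite time.

This argument has several ancestors. Truncation at levels goes back to De Giorgi, and Perthame and Vasseur \cite{PV} replaced his iteration by a differential inequality in a continuous level parameter. Time-dependent levels are used, within an iteration, in \cite{KW}. Deriving extinction from a differential inequality for an energy is a classical technique for equations with absorption \cite{ADS}. Our contribution is to combine these ideas so that both bounds for \eqref{eq:f} follow from one computation. The other tools are classical: Galerkin's method, and Oleinik's uniqueness argument \cite[Chapter 5]{Va}, which expresses the monotonicity of the equation in $H^{-1}$ \cite{Br}. We do not recover the convergence of the JKO scheme or the $L^1$ contraction, which are of independent interest but are not needed for the main theorems.

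\section{Main results and plan of the paper}

Let $\Omega$ be the torus $\mathbb T^d$ or a bounded connected Lipschitz domain of $\R^d$; every bounded convex domain is allowed. Following \cite{CGI,IPS}, we set
\[
\sigma:=r+1,\qquad m:=\rho^{1/\sigma},\qquad u:=f/m,
\]
which turns \eqref{eq:f} into
\begin{equation}\label{eq:u}
m\,\pt_tu=-\sigma\div\bigl(m\nabla (u^{-r})\bigr).
\end{equation}
We keep the standing assumption of \cite{IPS}.

\begin{assump*}
We have $\log m\in W^{1,p}(\Omega)$ for some $p>d$. In particular, $\lambda\le m\le1/\lambda$ for some $\lambda>0$.
\end{assump*}

The gradient of $m$ is used only once, to pass from $\nabla u$ to $\nabla f$ in Section \ref{sec:long}. The notion of solution is that of \cite[Definition 1.1]{IPS}, written in terms of $u$.\footnote{As in \cite{IPS}, the flux $rf\nabla(\rho/f^{r+1})$ is understood as $\sigma m\nabla(u^{-r})$. The sign in \eqref{eq:weak} is the one dictated by \eqref{eq:f} and \eqref{eq:u}; the opposite sign displayed in the arXiv version of that definition is a misprint.}

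\begin{defi}[Weak solutions]\label{def:weak}
Let $f_0\in L^{r+3}(\Omega)$ be nonnegative with $\F_\rho[f_0]<\infty$. A \emph{weak solution} of \eqref{eq:f} starting from $f_0$ is a weakly-* continuous curve $t\mapsto f(t)$ of finite nonnegative measures, with $f(0)=f_0$, such that $u$ and $u^{-r}$ belong to $L^2_{\rm loc}([0,\infty),H^1(\Omega))$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\bigl(u\,\pt_t\psi+\sigma\nabla(u^{-r})\cdot\nabla\psi\bigr)m\di x\di t=0
\qquad\text{for all }\psi\in C_{\rm c}^\infty((0,\infty)\times\overline\Omega).
\end{equation}
\end{defi}

\begin{thm}[Existence and uniqueness]\label{thm:wp}
Every nonnegative $f_0\in L^{r+3}(\Omega)$ with $\F_\rho[f_0]<\infty$ is the initial datum of exactly one weak solution.
\end{thm}

\begin{thm}[Harnack inequalities]\label{thm:harnack}
Let $f$ be a weak solution whose initial datum belongs to $L^q(\Omega)$, where $q\ge r+3$ and $q>\sigma d/2$. Then there are $C,\beta>0$ such that, with $C_t:=C\min\{1,t\}^{-\beta}$,
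\[
\frac1{C_t}\le f(s)\le C_t\qquad\text{whenever }s\ge t>0.
\]
\end{thm}

The steady state with the same mass as $f_0$ is $M\gamma m$, where $M:=\int_\Omega f_0\di x$ and $\gamma:=(\int_\Omega m\di x)^{-1}$.

\begin{thm}[Long-time behaviour]\label{thm:long}
Under the assumptions of Theorem \ref{thm:harnack}, there are $C,c>0$ such that
\begin{align*}
\|f(t)-M\gamma m\|_{L^2(\Omega)}&\le Ce^{-ct}\qquad\text{for all }t\ge0,\\
\|f(t)-M\gamma m\|_{W^{1,1}(\Omega)}+\|f(t)-M\gamma m\|_{L^\infty(\Omega)}&\le Ce^{-ct}\qquad\text{for all }t\ge3.
\end{align*}
In particular, the convergence is exponential in $BV(\Omega)$.
\end{thm}

These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{IPS}. There, the last two theorems also require $1/f_0\in L^{p_-}(\Omega)$ for some $p_->\sigma\max\{1,d/2\}$, and the $BV$ convergence requires an upper bound on $D^2(\log m)$. Uniform convergence for $d\geq2$ is left aside in the closing remark of that paper.

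In Section \ref{sec:nondeg} we solve the equation for data bounded away from zero and infinity. Sections \ref{sec:wp}, \ref{sec:harnack} and \ref{sec:long} contain the proofs of Theorems \ref{thm:wp}, \ref{thm:harnack} and \ref{thm:long}, respectively.

\section{The problem with nondegenerate data}\label{sec:nondeg}

\subsection{Preliminaries on weak solutions}

We use the probability measure $\di\mu:=\gamma m\di x$ and write $\|\cdot\|_q$ for the norm of $L^q=L^q(\mu)$. On $V:=H^1(\Omega)$ we define
\[
\E(\xi,\zeta):=\sigma\int\nabla\xi\cdot\nabla\zeta\di\mu,\qquad \E(\zeta):=\E(\zeta,\zeta),\qquad\|\zeta\|_V^2:=\|\zeta\|_2^2+\E(\zeta),
\]
and we embed $L^2(\mu)$ in the dual $V'$. Let $X_T:=L^2((0,T),V)\cap H^1((0,T),V')$, and let $X$ be the set of functions that belong to $X_T$ for every $T$. We use only the following standard facts; see for instance \cite[Chapters 1 and 7]{Rou}.

\begin{itemize}
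\item[(a)] The embedding $V\subset L^2$ is compact, and Poincar\'e's inequality $\nu\|\zeta-\int\zeta\di\mu\|_2^2\le\E(\zeta)$ holds for some $\nu>0$. If $\ell>1$, $\ell\ge d/2$ and $\ell':=\ell/(\ell-1)$, then Sobolev's inequality $\|\zeta^2\|_{\ell'}\le C\|\zeta\|_V^2$ holds.

\item[(b)] The space $X_T$ embeds continuously in $C([0,T],L^2)$ and compactly in $L^2((0,T),L^2)$. Hence a sequence bounded in every $X_T$ has a subsequence that converges to some $u\in X$ weakly in every $X_T$, almost everywhere, and weakly in $L^2$ at each time.

\item[(c)] If $u\in X_T$ and $F=F(t,s)$ is $C^2$ with bounded second derivatives, then $t\mapsto\int F(t,u)\di\mu$ is absolutely continuous, with derivative $\int F_t(t,u)\di\mu+\langle\pt_tu,F_s(t,u)\rangle$. (This is clear for $u\in C^1([0,T],V)$, and such functions are dense in $X_T$.)
\end{itemize}

By density of smooth functions in $V$, \eqref{eq:weak} is equivalent to
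\begin{equation}\label{eq:var}
\langle\pt_tu,\zeta\rangle=\E(u^{-r},\zeta)\qquad\text{for all $\zeta\in V$ and almost every $t>0$}.
\end{equation}
This gives $\|\pt_tu\|_{V'}\le\|u^{-r}\|_V$, so $u\in X$. The $L^2$-continuous representative of $u$ coincides with the weakly-* continuous one. Accordingly, we call \emph{solution} any almost everywhere positive $u\in X$ such that $u^{-r}\in L^2_{\rm loc}([0,\infty),V)$ and \eqref{eq:var} holds. Then $f$ is a weak solution starting from $f_0$ if and only if $f/m$ is a solution with initial value $u_0:=f_0/m$. Forward time translates of solutions are solutions, and the choice $\zeta=1$ shows that $\int u\di\mu$ is constant.

A solution is \emph{nondegenerate} if it takes values in a compact subinterval of $(0,\infty)$. For such a solution and any $F\in C^2([0,\infty)\times(0,\infty))$, we may cut $F$ off outside the range of $u$ and apply (c):
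\begin{equation}\label{eq:entropy}
\frac{\di}{\di t}\int F(t,u)\di\mu=\int F_t(t,u)\di\mu-r\sigma\int F_{ss}(t,u)\,u^{-\sigma}|\nabla u|^2\di\mu.
\end{equation}

\subsection{Existence and maximum principle}

\begin{lem}\label{lem:nondeg}
If $u_0$ is measurable with values in a compact interval $I\subset(0,\infty)$, then there is a solution with values in $I$ and initial value $u_0$.
\end{lem}

\begin{proof}
Let $\phi\in C^1(\R)$ equal $-s^{-r}$ on $I$ and be affine on each side of $I$, so that $a\le\phi'\le1/a$ for some $a>0$. By (a), $L^2$ has an orthonormal basis $(e_j)_j\subset V$ with $\E(e_j,\zeta)=\nu_j\int e_j\zeta\di\mu$ for all $\zeta\in V$. The projection $P_k$ onto the span of $e_1,\dots,e_k$ is orthogonal in both $L^2$ and $V$. Define $u_k(t)$ in this span by
\[
\int\pt_tu_k\,\zeta\di\mu=-\E(\phi(u_k),P_k\zeta)\quad\text{for all }\zeta\in V,\qquad u_k(0)=P_ku_0.
\]
Since $\E(\phi(u_k),e_j)=\nu_j\int\phi(u_k)e_j\di\mu$, this is a globally Lipschitz system of ordinary differential equations. It yields
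\[
\frac12\frac{\di}{\di t}\|u_k\|_2^2+a\,\E(u_k)\le0,\qquad\|\pt_tu_k\|_{V'}\le a^{-1}\E(u_k)^{1/2},
\]
so $(u_k)_k$ is bounded in every $X_T$. Let $u$ be a limit given by (b); then $u(0)=u_0$. Along the subsequence, $\phi(u_k)$ converges to $\phi(u)$ in $L^2((0,T),L^2)$ and is bounded in $L^2((0,T),V)$, so it converges weakly there. Thus $\langle\pt_tu,\zeta\rangle=-\E(\phi(u),\zeta)$ for each $\zeta=e_j$, and hence for all $\zeta\in V$.

Finally, take a convex $F\in C^2(\R)$, with $F''$ bounded, that vanishes on $I$ and is positive elsewhere. By (c),
\[
\frac{\di}{\di t}\int F(u)\di\mu=-\sigma\int F''(u)\phi'(u)|\nabla u|^2\di\mu\le0.
\]
As $F(u_0)=0$, the function $u$ takes values in $I$, where $\phi(u)=-u^{-r}$.
\end{proof}

\section{Existence and uniqueness: proof of Theorem \ref{thm:wp}}\label{sec:wp}

\subsection{Existence}\label{subsec:ex}

For $n\ge2$, let $u_n$ be the nondegenerate solution given by Lemma \ref{lem:nondeg} for the datum
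\[
u_{0,n}:=\min\{n,\max\{1/n,u_0\}\}.
\]
We use the same two powers as \cite{IPS} and set $F(s):=s^{r+3}+s^{-r}$. Then $F(u_0)\in L^1$ by assumption, $F(u_{0,n})\le2+F(u_0)$, and
\[
s^{-\sigma}F''(s)=(r+3)(r+2)+r(r+1)s^{-2r-3}\ge c\,(1+r^2s^{-2r-2})
\]
for some $c=c(r)>0$. Therefore \eqref{eq:entropy} gives, for all $T>0$,
\[
\int F(u_n(T))\di\mu+cr\int_0^T\bigl(\E(u_n)+\E(u_n^{-r})\bigr)\di t\le2+\int F(u_0)\di\mu.
\]
The first term controls the means of $u_n$ and $u_n^{-r}$. By Poincar\'e's inequality both sequences are bounded in $L^2((0,T),V)$, and by \eqref{eq:var} the sequence $(u_n)_n$ is bounded in $X_T$.

Let $u$ be a limit given by (b). Since $u_{0,n}\to u_0$ in $L^2$, we have $u(0)=u_0$. By Fatou's lemma, $u>0$ almost everywhere. Along the subsequence, $u_n^{-r}$ converges to $u^{-r}$ almost everywhere, and hence weakly in $L^2((0,T),V)$. So \eqref{eq:var} passes to the limit, and $u$ is a solution.\qed

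\subsection{$H^{-1}$ contractivity and uniqueness}

The next lemma is Oleinik's argument, stated in a form that will also serve in Section \ref{sec:long}.

\begin{lem}\label{lem:contr}
Let $u,\tilde u$ be two solutions, and let $Z\colon[0,\infty)\to V$ be a primitive in time of $u^{-r}-\tilde u^{-r}$. Suppose that
\begin{equation}\label{eq:Z}
\int(u(t)-\tilde u(t))\,\zeta\di\mu=\E(Z(t),\zeta)\qquad\text{for all }\zeta\in V
\end{equation}
holds at $t=0$. Then \eqref{eq:Z} holds for all $t\ge0$, and $\E(Z(t))$ is nonincreasing. If moreover $u,\tilde u\le K$, then $\E(Z(t))\le e^{-2ct}\E(Z(0))$ with $c=r\nu K^{-\sigma}$.
\end{lem}

\begin{proof}
By \eqref{eq:var}, the two sides of \eqref{eq:Z} have the same time derivative, so \eqref{eq:Z} persists. Taking $\zeta=\pt_tZ(t)$, we find for almost every $t$
\[
\frac12\frac{\di}{\di t}\E(Z)=\int(u-\tilde u)(u^{-r}-\tilde u^{-r})\di\mu\le0.
\]
If $u,\tilde u\le K$, this integral is at most $-rK^{-\sigma}\|u-\tilde u\|_2^2$. On the other hand, \eqref{eq:Z} with $\zeta=Z-\int Z\di\mu$ and Poincar\'e's inequality give $\nu\,\E(Z)\le\|u-\tilde u\|_2^2$. Gr\"onwall's lemma concludes the proof.
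\end{proof}

If $u(0)=\tilde u(0)$, we may choose $Z(0)=0$. Then $\E(Z(t))=0$ for all $t$, and \eqref{eq:Z} gives $u=\tilde u$. This completes the proof of Theorem \ref{thm:wp}.\qed

\section{Harnack inequalities: proof of Theorem \ref{thm:harnack}}\label{sec:harnack}

Fix $q\ge r+3$ with $q>\sigma d/2$. Since also $q>\sigma$, we can choose $\ell>1$ such that $d/2\le\ell<q/\sigma$. Set
\[
\alpha:=\frac{\ell}{q-\sigma\ell}.
\]

\begin{prop}[Instantaneous regularisation]\label{prop:reg}
Let $u$ be a solution with values in a compact interval $I\subset(0,\infty)$. Let $h\in C^2((0,\infty))$ be convex, with $h(s)\ge\max\{1,s\}$ on $I$. Then, for all $T>0$,
\[
\|h(u(T))\|_\infty\le\frac{C}{\min\{1,T\}^{\alpha}}\,\|h(u(0))\|_q^{1+\sigma\alpha},
\]
where $C$ depends only on $r,q,\ell,\Omega$ and $m$, and not on $I$ or $h$.
\end{prop}

\begin{proof}
For a speed $\kappa\ge0$, define
\[
w:=h(u),\qquad N:=\|w(0)\|_q\ge1,\qquad v:=(w-\kappa t)_+,\qquad y(t):=\int v^q\di\mu.
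\]
We show that $y(T)=0$ when $\kappa$ is large enough.
\medskip

{\it Step 1: dissipation.} The function $F(t,s)=(h(s)-\kappa t)_+^q$ is $C^2$ because $q>2$. By convexity of $h$, we have $F_{ss}(t,u)\ge q(q-1)v^{q-2}h'(u)^2$. Since $u^{-\sigma}\ge w^{-\sigma}$, identity \eqref{eq:entropy} gives
\begin{equation}\label{eq:diss}
-y'\ge q\kappa\int v^{q-1}\di\mu+r\sigma q(q-1)\int v^{q-2}w^{-\sigma}|\nabla w|^2\di\mu.
\end{equation}
The case $\kappa=0$ shows that $\|w(t)\|_q\le N$ for all $t$. It is therefore enough to treat $T\le1$, as for $T>1$ we can restart at time $T-1$. From now on $\kappa\ge1$.
\medskip

{\it Step 2: a differential inequality for $y$.} Let $z:=v^{q/2}w^{-\sigma/2}$. Since $0\le v\le w\le w^\sigma$ and $\sigma<q$,
\[
z^2\le v^{q-1},\qquad|\nabla z|^2=\frac14\Bigl(q-\sigma\frac vw\Bigr)^2v^{q-2}w^{-\sigma}|\nabla w|^2\le\frac{q^2}4v^{q-2}w^{-\sigma}|\nabla w|^2.
\]
Thus \eqref{eq:diss} implies $\|z\|_V^2\le C|y'|$. Define $\theta$ by $1/\theta=1/\ell'+\sigma/q$, and note that $\theta>1$ precisely because $\sigma\ell<q$. As $v^q=z^2w^\sigma$, the inequalities of H\"older and Sobolev give the first of the two bounds
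\[
\|v\|_{q\theta}^q\le\|z^2\|_{\ell'}\|w\|_q^\sigma\le CN^\sigma|y'|,\qquad\qquad\|v\|_{q-1}^{q-1}\le\frac{|y'|}\kappa,
\]
and the second is contained in \eqref{eq:diss}.

We now interpolate $L^q$ between these two spaces. Let $b\in(0,1)$ and $\eps>0$ be defined by
\[
\frac1q=\frac{1-b}{q-1}+\frac b{q\theta},\qquad\eps:=\frac{1-b}{q-1}.
\]
Then $q\eps+b=1+\eps$ and $q\eps+b/\theta=1$. Subtracting gives $\eps=b(1/\ell-\sigma/q)$, that is, $b/(q\eps)=\alpha$. For almost every $t$ we obtain
\begin{equation}\label{eq:ode}
y\le\bigl(\|v\|_{q-1}^{q-1}\bigr)^{q\eps}\bigl(\|v\|_{q\theta}^q\bigr)^b\le C\kappa^{-q\eps}N^{\sigma b}\,|y'|^{1+\eps}.
\end{equation}
\medskip

{\it Step 3: extinction.} Suppose that $y(T)>0$. Then $y$ is positive and nonincreasing on $[0,T]$, and \eqref{eq:ode} reads
\[
\bigl(\kappa^{q\eps}N^{-\sigma b}\bigr)^{\frac1{1+\eps}}\le-C\frac{\di}{\di t}\,y^{\frac\eps{1+\eps}}.
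\]
Integrating over $[0,T]$ and using $y(0)=N^q$, we get $T^{1+\eps}\kappa^{q\eps}N^{-\sigma b}\le CN^{q\eps}$. Since $1+\eps=q\eps+b$, this means
\[
\kappa T\le C_*N^{1+\sigma\alpha}T^{-\alpha},
\]
with a constant $C_*\ge1$ independent of $\kappa$. Choose $\kappa$ so that $\kappa T$ is twice the right-hand side; this $\kappa$ is at least $1$, because $T\le1\le N$. For this choice we must have $y(T)=0$, that is,
\[
w(T)\le\kappa T=2C_*N^{1+\sigma\alpha}T^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
We apply Proposition \ref{prop:reg} to the solutions $u_n$ of Section \ref{subsec:ex}, with
\[
h(s):=s+s^{-r/q}.
\]
This function is convex, $h(s)\ge\max\{1,s\}$, and
\[
\|h(u_{0,n})\|_q\le2+\|u_0\|_q+\bigl(\gamma\F_\rho[f_0]\bigr)^{1/q}.
\]
Hence $h(u_n(t))\le A_t:=C\min\{1,t\}^{-\alpha}$, with $C\ge1$ independent of $n$. In particular,
\[
A_t^{-q/r}\le u_n(t)\le A_t.
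\]
For each $t>0$ these bounds pass to the weak limit $u(t)$, which equals $f(t)/m$ by uniqueness. Since $A_t$ is nonincreasing and $q>r$, the theorem follows with $C_t=\lambda^{-1}A_t^{q/r}$.
\end{proof}

\begin{remark}
For $d\ge3$ one can take $\ell=d/2$. Then $\alpha=d/(2q-\sigma d)$ and $1+\sigma\alpha=2q/(2q-\sigma d)$. These are the exponents that scaling predicts for the $L^q$--$L^\infty$ estimate when $\rho$ is constant.
\end{remark}

\section{Long-time behaviour: proof of Theorem \ref{thm:long}}\label{sec:long}

Let $\bar u:=M\gamma=\int u(t)\di\mu$. By Theorem \ref{thm:harnack}, there is $K\ge1$ such that $1/K\le u(t)\le K$ for all $t\ge1$. The constants $C,c>0$ below may change from line to line but do not depend on $t$.
\medskip

{\it Step 1: convergence of $u$ in $H^1$.} We compare the solution with its own time translates. Fix a Lebesgue point $t_0\in(1,2)$ of the map $t\mapsto u(t)^{-r}\in V$, and for $\tau>0$ set
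\[
W_\tau(t):=\frac1\tau\int_t^{t+\tau}u(s)^{-r}\di s.
\]
The function $Z:=\tau W_\tau(t_0+\cdot)$ satisfies the hypotheses of Lemma \ref{lem:contr} for the solutions $u(t_0+\tau+\cdot)$ and $u(t_0+\cdot)$. Indeed, it has the required derivative, and \eqref{eq:Z} at time zero is \eqref{eq:var} integrated over $(t_0,t_0+\tau)$. Hence
\[
\E(W_\tau(t))\le e^{-2c(t-t_0)}\E(W_\tau(t_0))\qquad\text{for all }t\ge t_0,
\]
with $c$ independent of $\tau$. As $\tau\to0$, we have $W_\tau(t_0)\to u(t_0)^{-r}$ in $V$. We also have $W_\tau(t)\to u(t)^{-r}$ in $L^2$ for every $t\ge t_0$, because $u$ is continuous in $L^2$ and $u\ge1/K$. By lower semicontinuity, $u(t)^{-r}\in V$ and $\E(u(t)^{-r})\le Ce^{-2ct}$. Since $|\nabla u|\le r^{-1}K^\sigma|\nabla(u^{-r})|$, Poincar\'e's inequality gives
\begin{equation}\label{eq:H1}
\|u(t)-\bar u\|_V\le Ce^{-ct}\qquad\text{for all }t\ge2.
\end{equation}
As $u$ is bounded, it follows by interpolation that every finite Lebesgue norm of $u(t)-\bar u$ decays exponentially for $t\geq2$.
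\medskip

{\it Step 2: convergence of $f$ in $L^2$ and $W^{1,1}$.} We have $f-M\gamma m=m(u-\bar u)$. The $L^2$ estimate follows from \eqref{eq:H1} for $t\ge2$, and from $u\in C([0,2],L^2)$ for $t\le2$. Moreover, with $p':=p/(p-1)<\infty$ and $t\geq2$,
\[
\|\nabla(f(t)-M\gamma m)\|_{L^1(\Omega)}\le\|m\nabla u(t)\|_{L^1(\Omega)}+\|\nabla m\|_{L^p(\Omega)}\|u(t)-\bar u\|_{L^{p'}(\Omega)}\le Ce^{-ct}.
\]
At this point all the assertions of \cite[Theorem 1.4]{IPS} are proved.
\medskip

{\it Step 3: uniform convergence.} Let $t\ge2$ and $\delta>\|u(t)-\bar u\|_q$. The function
\[
h(s):=\bigl(K^2+\delta^{-2}(s-\bar u)^2\bigr)^{1/2}
\]
is smooth and convex, it satisfies $h(s)\ge K\ge\max\{1,s\}$ on $[1/K,K]$, and $\|h(u(t))\|_q\le K+1$. Proposition \ref{prop:reg}, applied to $u(t+\cdot)$ with $T=1$, gives
\[
\|u(t+1)-\bar u\|_\infty\le\delta\,\|h(u(t+1))\|_\infty\le C\delta,
\]
with $C$ independent of $\delta$. Therefore $\|u(t+1)-\bar u\|_\infty\le C\|u(t)-\bar u\|_q\le Ce^{-ct}$. Multiplying by the bounded function $m$ ends the proof.\qed

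\end{document}
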